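\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\HU}{\mathcal{H}^{(0)}}
\newcommand{\N}{\mathbb{N}}

\title[One-pass quasi-tilings of ample groupoids]{One-pass quasi-tilings of ample \'{e}tale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A22, 37B05, 37A20}

\begin{document}

\begin{abstract}
Let $\CG$ be a locally compact Hausdorff ample groupoid with a compact unit space. Ma proved an Ornstein--Weiss theorem for $\CG$: if $\CG$ has a good F{\o}lner sequence of $1$-controlled height, then it is almost finite in measure. We give a short, self-contained proof that uses one greedy pass through a list of towers, with no Banach densities and no induction over scales. The proof also removes the colorability hypothesis and allows $N$-controlled height for any $N$. An example shows that the height condition cannot be dropped altogether, which answers a question of Ma.
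\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ma}, Ma introduced F{\o}lner sequences for ample groupoids and used them to extend the quasi-tiling theorem of Ornstein and Weiss \cite{OW} to this setting. The conclusion, called \emph{almost finiteness in measure}, says that the unit space carries a compact open castle with F{\o}lner fibers whose complement is small for all invariant measures at once. This property is a weakening of Matui's almost finiteness \cite{Matui}, and for group actions it is due to Kerr and Szab\'{o} \cite{KS}.

In this paper, we give a short proof of Ma's quasi-tiling theorem \cite[Theorem A]{Ma}, in the following stronger form. The terminology is recalled in Sections \ref{sec:prelim} and \ref{sec:folner}. Being \emph{$\epsilon$-covering} is one of the three conditions in Ma's definition of an $(M,\epsilon)$-good set.

\begin{thmA}[Theorem \ref{thm:main}]
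Let $\CG$ be a locally compact Hausdorff ample \'{e}tale groupoid with a compact unit space. Let $N\geq1$ and $\epsilon_n\to0$. Suppose $\CG$ has a F{\o}lner sequence $\{S_n:n\in\N\}$ in which each $S_n$ is $\epsilon_n$-covering and has $N$-controlled height. Then $\CG$ is almost finite in measure. In particular, this holds if each $S_n$ is $(M,\epsilon_n)$-good and has $1$-controlled height.
\end{thmA}

The proof in \cite{Ma} follows \cite{CJKMST} and \cite{KS}. There a F{\o}lner set is accepted as a tile only if nearly all of it is still uncovered. One round of this procedure is only guaranteed to cover a small part of the space. It is therefore repeated along a hierarchy of F{\o}lner sets, each almost invariant under the smaller ones, and the progress is measured by Banach densities.

We accept a F{\o}lner set as soon as a \emph{small} proportion $\delta$ of it is uncovered, and we take the uncovered part as the tile. After one pass, the remainder has density at most $\delta$ in every set on the list, so no second round is needed. An individual tile may fail to be F{\o}lner. However, the accepted sets have total mass at most $1/\delta$. If their relative boundary is $\eta$, the tiles therefore have total boundary of order $\eta/\delta$, and the bad tiles can be thrown away when $\eta$ is small. Unlike the classical argument, this does not produce tiles that nearly fill prescribed shapes, but almost finiteness in measure does not ask for that.

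Several ingredients have precedents. Running through the bases of finitely many towers in order is the basic step in \cite{CJKMST,KS,Ma}. Removing finite sets one after another, and charging each cut edge to the set removed first, is familiar from proofs of hyperfiniteness; see \cite{CFW}, \cite{Marks} and \cite[Proposition 2.1]{Elek}. The closest recent work concerns amenable equivalence relations and principal groupoids. Elek and Tim\'{a}r \cite{ET1,ET2} obtain F{\o}lner packings that are large for all invariant measures. They start from Reiter functions, build a family of tilings by assigning each point to its highest-ranked center under all orderings of a coloring, and then construct a single packing in a further step. Elliott and Niu \cite{EN} prove a uniform Connes--Feldman--Weiss theorem, using convex separation to find uniform Reiter kernels and then rounding them. In our argument, the threshold $\delta$ makes one arbitrary ordering work for every invariant measure. No Reiter functions, averaging or merging of tilings are needed, and neither amenability nor principality is assumed.

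Ma asked in \cite[Section 1]{Ma} whether the $1$-controlled height condition can be dropped. Theorem A shows that it can be relaxed, and the next result shows that some condition is needed.

\begin{propB}[Proposition \ref{prop:example}]
There is a second countable principal ample groupoid with a compact unit space which is not almost finite in measure, but which has a F{\o}lner sequence whose terms are $(1,\epsilon)$-good for every $\epsilon>0$.
\end{propB}

\section{Preliminaries}\label{sec:prelim}

In this section we fix our notation. Throughout, $\CG$ is a locally compact Hausdorff ample \'{e}tale groupoid with compact unit space $X=\CG^{(0)}$, source map $s$ and range map $r$. For $A,B\subset\CG$, we write $AB$ for the set of all defined products. Thus, for $U,V\subset X$ and $u\in X$,
\[
UAV=\{\gamma\in A: r(\gamma)\in U,\ s(\gamma)\in V\},\qquad Au=A\cap s^{-1}(u),\qquad uA=A\cap r^{-1}(u).
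\]
Compact open sets are preserved by products, inverses, finite unions, differences, and the maps $r$ and $s$. A compact open set $A$ is a finite disjoint union of compact open bisections, so $u\mapsto|Au|$ is locally constant. We put $\|A\|=\max_{u}|Au|$.

Let $M(\CG)$ be the weak$^*$ compact set of regular Borel probability measures $\mu$ on $X$ such that $\mu(s(B))=\mu(r(B))$ for all compact open bisections $B$. We extend each $\mu\in M(\CG)$ to compact open sets $A\subset\CG$ by
\begin{equation}\label{eq:mass}
\mu(A)=\int_X|Au|\,d\mu(u)=\int_X|uA|\,d\mu(u).
\end{equation}
The two integrals agree for bisections, and hence for all $A$. It follows that, for compact open $A$ and $K$,
\begin{equation}\label{eq:rules}
\mu(KA)\leq\|K\|\,\mu(A),\qquad \mu(r(A))\leq\mu(A),
\end{equation}
with equality in the second estimate when $r$ is injective on $A$.

An \emph{elementary subgroupoid} is a compact open principal subgroupoid of $\CG$. Its unit space need not be all of $X$.

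\begin{defn}[{\cite[Section 4]{Ma}}]\label{defn:afm}
The groupoid $\CG$ is \emph{almost finite in measure} if for every compact $K\subset\CG$ and $\epsilon>0$ there is an elementary subgroupoid $\CH$ such that $|K\CH u\setminus\CH u|<\epsilon|\CH u|$ for all $u\in\HU$, and $\mu(\HU)>1-\epsilon$ for all $\mu\in M(\CG)$.
\end{defn}

\begin{defn}
A \emph{tower} is a compact open set $T\subset\CG$ on which $r$ is injective. It is \emph{$(K,\eta)$-invariant} if $|KTu\setminus Tu|\leq\eta|Tu|$ for all $u\in X$.
\end{defn}

\begin{rmk}\label{rmk:castle}
Let $T_1,\dots,T_m$ be towers with disjoint ranges. Since an element of $\bigcup_lT_l$ is determined by its range, $\CH=\bigsqcup_lT_lT_l^{-1}$ is an elementary subgroupoid with unit space $\bigsqcup_lr(T_l)$. For $t\in T_lu$, the fiber $\CH r(t)$ is the right translate $(T_lu)t^{-1}$. Hence it has the same cardinality as $T_lu$, and $|K\CH r(t)\setminus\CH r(t)|=|KT_lu\setminus T_lu|$.
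\end{rmk}

\section{F{\o}lner sequences for ample groupoids}\label{sec:folner}

In this section we recall the hypotheses from \cite[Section 4]{Ma} and record the one consequence of goodness that we need. A compact open \emph{multisection} is a finite family $\{C_{i,j}:i,j\in F\}$ of compact open bisections such that $C_{i,j}C_{j,k}=C_{i,k}$ and the \emph{levels} $C_{i,i}$ are disjoint subsets of $X$. The bisection $C_{i,j}$ has source $C_{j,j}$ and range $C_{i,i}$.

\begin{defn}
A set $S\subset\CG$ is \emph{normal} if it is given in the form
\[
S=\bigsqcup_{l=1}^mS^l,\qquad S^l=\bigsqcup_{i\in F_l}C^l_{i,i_l},
\]
where each $\{C^l_{i,j}:i,j\in F_l\}$ is a compact open multisection, $i_l\in F_l$, and the bases $C^l_{i_l,i_l}$ partition $X$. A \emph{F{\o}lner sequence} is a sequence $\{S_n:n\in\N\}$ of normal sets such that
\[
|KS_nu\setminus S_nu|/|S_nu|\to0\qquad\text{for every compact }K\subset\CG\text{ and every }u\in X.
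\]
\end{defn}

Each $S^l$ is a tower, but the ranges of different $S^l$ may overlap. The convergence is not assumed to be uniform in $u$.

\begin{defn}
The \emph{height} of a normal set $S$ is $h(S)=\min_l|F_l|$. It is \emph{$N$-controlled} if $|F_l|\leq Nh(S)$ for all $l$. The set $S$ is \emph{$(M,\epsilon)$-good} if there are injections $f_l:\{0,\dots,h(S)-1\}\to F_l$ such that
\begin{enumerate}
\item $f_l(0)=i_l$ for all $l$;
\item $\mu\big(\bigcup_lC^l_{f_l(k),f_l(k)}\big)\geq1-\epsilon$ for all $k$ and all $\mu\in M(\CG)$;
\item for some set $L$ of indices with $\inf_{\mu\in M(\CG)}\mu\big(\bigsqcup_{l\in L}C^l_{i_l,i_l}\big)>1-\epsilon$, and for every $k$, the family $\{C^l_{f_l(k),f_l(k)}:l\in L\}$ is a union of at most $M$ disjoint families.
\end{enumerate}
We call $S$ \emph{$\epsilon$-covering} if there are injections $f_l$ satisfying (2) alone.
\end{defn}

\begin{lem}\label{lem:cover}
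If $S$ is $\epsilon$-covering, then $\mu(YS)\geq h(S)(\mu(Y)-\epsilon)$ for every clopen $Y\subset X$ and every $\mu\in M(\CG)$.
\end{lem}

\begin{proof}
The set $YS$ is the disjoint union of the bisections $YC^l_{i,i_l}$, whose ranges are $Y\cap C^l_{i,i}$. Since the maps $f_l$ are injective, (2) gives
\[
\mu(YS)=\sum_l\sum_{i\in F_l}\mu(Y\cap C^l_{i,i})\geq\sum_{k=0}^{h(S)-1}\sum_l\mu\big(Y\cap C^l_{f_l(k),f_l(k)}\big)\geq h(S)(\mu(Y)-\epsilon).\qedhere
\]
\end{proof}

\section{Tilings in one pass}

In this section we prove Theorem A. The construction is contained in the following lemma, in which the towers may overlap arbitrarily and are listed in any order.

\begin{lem}\label{lem:pass}
Let $K=K^{-1}$ be a compact open set, let $\epsilon,\delta,\eta>0$, and let $R_1,\dots,R_m$ be $(K,\eta)$-invariant towers. Then there are an elementary subgroupoid $\CH$ and a clopen set $Y\subset X$ such that
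\begin{enumerate}
\item $|YR_lu|\leq\delta|R_lu|$ for all $l$ and all $u\in X$;
\item $|K\CH u\setminus\CH u|<\epsilon|\CH u|$ for all $u\in\HU$;
\item $\mu(\HU)\geq1-\mu(Y)-(1+\|K\|)\eta/(\delta\epsilon)$ for all $\mu\in M(\CG)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Y_0=X$. For $l=1,\dots,m$, define the compact open sets
\[
B_l=\{u\in X:|Y_{l-1}R_lu|>\delta|R_lu|\},\qquad T_l=Y_{l-1}R_lB_l,\qquad Y_l=Y_{l-1}\setminus r(R_lB_l),
\]
and let $Y=Y_m$. Each $T_l$ is a tower, and the sets $r(T_l)=Y_{l-1}\setminus Y_l$ partition $X\setminus Y$. If $u\in B_l$, then $YR_lu$ is empty. If $u\notin B_l$, then $|YR_lu|\leq|Y_{l-1}R_lu|\leq\delta|R_lu|$. This proves (1).

Next we bound the boundaries of the $T_l$. Let $E_l=KR_lB_l\setminus R_lB_l$ and $D=\bigcup_lr(E_l)$. For $u\in B_l$ one has $|E_lu|\leq\eta|R_lu|\leq(\eta/\delta)|T_lu|$, and $E_lu$ is empty for all other $u$. So for every $\mu\in M(\CG)$,
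\begin{equation}\label{eq:D}
\mu(D)\leq\sum_l\mu(E_l)\leq\frac{\eta}{\delta}\sum_l\mu(T_l)=\frac{\eta}{\delta}\sum_l\mu(r(T_l))\leq\frac{\eta}{\delta}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
KT_l\setminus T_l\subset E_l\cup KDT_l.
\end{equation}
Let $\gamma\in K$ and $t\in T_l$ be composable with $\gamma t\notin T_l$. If $r(\gamma)\in Y_{l-1}$, then $\gamma t\notin R_lB_l$ by the definition of $T_l$, so $\gamma t\in E_l$. Otherwise $r(\gamma)=r(t')$ for some $t'\in R_jB_j$ with $j<l$. Then $\gamma^{-1}t'$ lies in $KR_jB_j$, and its range $r(t)$ lies in $Y_{l-1}$, which is disjoint from $r(R_jB_j)$. Thus $\gamma^{-1}t'\in E_j$ and $r(t)\in D$. This proves \eqref{eq:claim}.

Since $\sum_l\mu(DT_l)=\sum_l\mu(D\cap r(T_l))\leq\mu(D)$, it follows from \eqref{eq:rules}, \eqref{eq:D} and \eqref{eq:claim} that
\[
\sum_l\mu(KT_l\setminus T_l)\leq(1+\|K\|)\eta/\delta.
\]

Finally, we discard the fibers over the clopen sets
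\[
Z_l=\{u\in B_l:|KT_lu\setminus T_lu|\geq\epsilon|T_lu|\}.
\]
Let $\CH$ be the elementary subgroupoid that Remark \ref{rmk:castle} associates with the towers $T_l(B_l\setminus Z_l)$. Then (2) holds. The complement of $\HU$ is $Y\sqcup\bigsqcup_lr(T_lZ_l)$, and $\epsilon\mu(T_lZ_l)\leq\mu(KT_l\setminus T_l)$. Summing over $l$ gives (3).
\end{proof}

\begin{thm}\label{thm:main}
Let $N\geq1$ and $\epsilon_n\to0$. Suppose $\CG$ has a F{\o}lner sequence $\{S_n:n\in\N\}$ in which each $S_n$ is $\epsilon_n$-covering and has $N$-controlled height. Then $\CG$ is almost finite in measure.
\end{thm}

\begin{proof}
Let $K\subset\CG$ be compact and $\epsilon>0$. Enlarging $K$, we may assume that it is compact open and symmetric. Put $\delta=\epsilon/(4N)$ and choose $\eta>0$ with $(1+\|K\|)\eta/(\delta\epsilon)<\epsilon/4$. After deleting finitely many terms, we may assume $\epsilon_n\leq\delta$ for all $n$.

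Every unit belongs to all but finitely many of the clopen sets
\[
V_n=\{u\in X:|KS_nu\setminus S_nu|\leq\eta|S_nu|\}.
\]
Hence $\mu(V_n)\to1$ for each $\mu\in M(\CG)$. By compactness of $M(\CG)$, there is a finite set $J\subset\N$ such that each $\mu\in M(\CG)$ satisfies $\mu(V_n)>1-\delta$ for some $n\in J$. Apply Lemma \ref{lem:pass} to the finitely many $(K,\eta)$-invariant towers $S_n^lV_n$ with $n\in J$, and let $\CH$ and $Y$ be the result. By Lemma \ref{lem:pass}(2), the fibers of $\CH$ are as required.

Fix $\mu\in M(\CG)$, choose $n\in J$ with $\mu(V_n)>1-\delta$, and write $h=h(S_n)$. We have $|YS_nu|\leq Nh$ for all $u$, and $|YS_nu|\leq\delta Nh$ for $u\in V_n$ by Lemma \ref{lem:pass}(1). Together with Lemma \ref{lem:cover}, this gives
\[
h(\mu(Y)-\delta)\leq\mu(YS_n)\leq2\delta Nh.
\]
So $\mu(Y)\leq3N\delta=3\epsilon/4$, and Lemma \ref{lem:pass}(3) yields $\mu(\HU)>1-\epsilon$.
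\end{proof}

If the F{\o}lner condition holds uniformly in $u$, then $V_n=X$ for large $n$, and the proof uses a single $S_n$. For group actions, this gives the following explicit form of the zero-dimensional tiling theorem in \cite{KS}.

\begin{eg}
Let a discrete group $\Gamma$ act freely on a zero-dimensional compact Hausdorff space $X$. Let $L\subset\Gamma$ be finite and symmetric, and let $F\subset\Gamma$ be a nonempty finite set with $|LF\setminus F|\leq\eta|F|$, where $0<\eta<\epsilon^3/(4+4|L|)$. Identify the transformation groupoid with $\Gamma\times X$. By freeness, $X$ has a finite clopen partition $\{U_l\}$ such that each $F\times U_l$ is a tower. Apply Lemma \ref{lem:pass} to these towers, with $K=L\times X$ and $\delta=\epsilon/2$. For every invariant $\mu$ we get $|F|\mu(Y)=\mu(Y(F\times X))\leq\delta|F|$, and so $\mu(\HU)>1-\epsilon$. Thus a castle as in Definition \ref{defn:afm} can be cut out of the translates of the one set $F$.
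\end{eg}

\section{The height condition}

In this section we prove Proposition B, which is not used in the proof of Theorem A. We attach sets of small measure to an action of a free group, so that they carry F{\o}lner sets. That F{\o}lner sets in the orbits do not force hyperfiniteness goes back to Kaimanovich \cite{Kai}.

\begin{prop}\label{prop:example}
There is a second countable principal ample groupoid $\CG$ with a compact unit space which is not almost finite in measure, but which has a F{\o}lner sequence whose terms are $(1,\epsilon)$-good for every $\epsilon>0$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the free group on $a,b$. Choose finite index normal subgroups $\Gamma=\Gamma_0\supsetneq\Gamma_1\supsetneq\cdots$ with trivial intersection. Then $\Gamma$ acts freely by left translation on $P=\varprojlim\Gamma/\Gamma_j$. The closure $P_j$ of $\Gamma_j$ is an open normal subgroup of Haar measure at most $2^{-j}$.

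Put $X_j=P_j\times\{j\}$, and let $X$ be the one-point compactification of $\bigsqcup_{j\geq0}X_j$. Let $\CG$ have one arrow $(x,j)\to(gx,i)$ whenever $g\in\Gamma$, $x\in P_j$ and $gx\in P_i$, together with the unit $\infty$. We topologize $\CG$ as the disjoint union of $X$ and the compact open bisections obtained by fixing $(g,i,j)$ with $g\neq e$ or $i\neq j$. This is a second countable principal ample groupoid. Placing Haar measure on each $X_j$ and normalizing gives $\mu\in M(\CG)$ with $\mu(X_0)\geq1/2$.

For $n\geq1$, put $W_n=X_0\cup\dots\cup X_n$ and define a normal set $S_n$ as follows. One tower is the set of units $X\setminus W_n$. For each $j\leq n$ and each coset $C\subset P_j$ of $P_{2n}$, choose $g\in\Gamma$ with $gC=P_{2n}$. Take the tower consisting of the units $C\times\{j\}$ and the arrows $(x,j)\to(gx,i)$ with $x\in C$ and $n<i\leq2n$.

Any compact open $K$ lies in $X\cup W_n\CG W_n$ for all large $n$. For such $n$, the set $KS_nu\setminus S_nu$ is empty if $u\notin W_n$. If $u\in W_n$, it is contained in $Ku$, while $|S_nu|=n+1$. So $\{S_n\}$ is a F{\o}lner sequence. Since $h(S_n)=1$, the conditions for goodness involve only the bases, which partition $X$. Hence $S_n$ is $(1,\epsilon)$-good for every $\epsilon>0$.

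Now let $K$ consist of the arrows $(x,0)\to(gx,0)$ with $g\in\{a^{\pm1},b^{\pm1}\}$, and suppose $\CH$ satisfies Definition \ref{defn:afm} for $K$ and $\epsilon=1/4$. For $u\neq\infty$, left multiplication by $K$ makes $X_0\CG u$ a $4$-regular tree. A finite subset of this tree has an outer boundary at least as large as itself. Since $X_0\CG\infty$ is empty, we get
\[
|X_0\CH u|\leq|K\CH u\setminus\CH u|<|\CH u|/4\qquad\text{for all }u\in\HU.
\]
The clopen sets $U_k=\{u:|\CH u|=k\}$, $k\geq1$, are $\CH$-invariant and partition $\HU$. Applying \eqref{eq:mass} to $X_0\CH U_k$ gives $k\mu(X_0\cap U_k)\leq k\mu(U_k)/4$. Dividing by $k$ and summing, we obtain $\mu(X_0\cap\HU)\leq1/4$. As $\mu(X\setminus\HU)<1/4$, this contradicts $\mu(X_0)\geq1/2$.
\end{proof}

\begin{rmk}
This groupoid is not minimal, since it fixes $\infty$. We do not address Ma's question for minimal groupoids.
\end{rmk}

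\end{document}
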